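\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\def\E{{\mathbb E}}
\def\wt{\widetilde}
\begin{document}

\begin{center}
{\Large\bf Unfolding Euclidean Coxeter simplices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

The reflections in the facets of a convex polytope $P$ in a space of
constant curvature generate a group $G_P$. It is an old question for which
$P$ this group is discrete. Schwarz~\cite{S} answered it for spherical
triangles, Klimenko and Sakuma~\cite{KS} for hyperbolic triangles, and
Felikson~\cite{F1,F2} for hyperbolic and spherical simplices.

Euclidean simplices were classified by Felikson and Tumarkin~\cite{FT}.
They first find a special vertex. For the infinite series they then encode
the normals by graphs, and identify the groups using the classification of
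reflection subgroups~\cite{FT2}. For the exceptional groups they search
through the generating systems of the finite Weyl group. The problem amounts
to listing the circuits of root systems~\cite{DFT}. Lewis and
Reiner~\cite{LR} do this by Zaslavsky's theory of signed graphs~\cite{Z} for
the series, and by computer for the exceptional types.

In this paper we derive the classification from one operation: a facet is
replaced by its mirror image in another facet. Every simplex with discrete
group grows out of a Coxeter simplex by such steps, and a single inequality
tells which steps are possible. The series then need no classification of
graphs, subgroups or spherical simplices. The lists for $\wt G_2$, $\wt F_4$
and $\wt E_6$ are obtained by hand. For $\wt E_7$ and $\wt E_8$ we prove a
one-line rule that produces all the simplices and no others. Counting its
output is a finite computation, as it is in~\cite{FT}. I have not carried
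that computation out, so the two totals reported there, $142$ and $1736$, are
not reproved here.

The operation itself is not new. Cutting a dihedral angle by a mirror
underlies the gluing algorithm of~\cite{F1} and the proof
of~\cite[Lemma~3]{FT}. On simply laced Gram matrices it is the Gabrielov
transformation, or inflation, by which Ovsienko, von H\"ohne~\cite{H}, and
Barot and de la Pe\~na~\cite{BP} reduce unit forms to Dynkin and Euclidean
diagrams. Similar moves occur in Dyer's work on reflection
subgroups~\cite{D} and in~\cite[Section~4]{LR}. What we add is that the
reduction, run backwards, leaves so few choices that the classification can
be read off from it.

\section{Preliminaries}

All segments are similar, so we work in $\E^n$ with $n\ge2$.

\medskip\noindent{\bf Simplices and weights.}
Write a simplex as $P=\{a_0\ge0,\dots,a_n\ge0\}$, where $a_i$ is an affine
function with gradient $\alpha_i$. Let $r_i$ be the reflection in
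$\{a_i=0\}$, and let $\theta_{ij}$ be the dihedral angle between facets $i$
and $j$, so that
$(\alpha_i,\alpha_j)=-|\alpha_i||\alpha_j|\cos\theta_{ij}$.
The barycentric coordinates of $P$ have the form $c_ia_i$ with $c_i>0$, and
\begin{equation}\label{one}
c_0a_0+\dots+c_na_n=1.
\end{equation}
We call the $c_i$ the {\it weights}. The heights of $P$ are
$1/(c_i|\alpha_i|)$. Conversely, a basis $a_0,\dots,a_n$ of the space of
affine functions defines a simplex whenever the coefficients
in~(\ref{one}) are positive.

By a {\it family} we mean a similarity class of simplices. The
{\it diagram} of $P$ has a node for each facet, and an edge labelled
$\theta_{ij}$ whenever $\theta_{ij}\ne\pi/2$. It determines the unit normals
up to an orthogonal map, so two simplices are similar exactly when their
diagrams are isomorphic. (This is the generalized Coxeter diagram
of~\cite{FT}. Identifying $\theta$ with $\pi-\theta$ gives their family
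diagram.)

\medskip\noindent{\bf Discrete groups.}
We use the following classical facts; see~\cite{C} and
\cite[Ch.~V, \S3; Ch.~VI, \S\S2,\,4]{B}.

\begin{itemize}
\item[(A)] An irreducible discrete group generated by reflections of $\E^n$
and having no fixed point is an affine Weyl group. Its mirrors form a locally
finite set, and two intersecting mirrors make one of the angles
$\pi/2,\pi/3,\pi/4,\pi/6$.

\item[(B)] A {\it Coxeter simplex} $F$, that is, one whose dihedral angles
have the form $\pi/m$, generates a discrete group whose chambers are
congruent to $F$. Up to similarity, $F$ is one of $\wt A_n$,
$\wt B_n$ $(n\ge3)$, $\wt C_n$, $\wt D_n$ $(n\ge4)$, $\wt E_6$, $\wt E_7$,
$\wt E_8$, $\wt F_4$, $\wt G_2$. Each has a {\it standard form}
$a_0=1-(\tilde\alpha,x)$, $a_i=(\alpha_i,x)$, where $\alpha_1,\dots,\alpha_n$
are the simple roots and $\tilde\alpha$ is the highest root of an irreducible
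root system. In this form $c_0=1$ and $\tilde\alpha=\sum_{i\ge1}c_i\alpha_i$.
\end{itemize}

Fact (A) applies to every discrete $G_P$. Indeed, the facets have no common
point, and the normals cannot be split into two orthogonal sets because the
only linear relation among them involves them all. We say that $P$
{\it generates} $X$ if $G_P=G_F$ for a Coxeter simplex $F$ of type $X$.

\section{Unfoldings of simplices}

For $i\ne j$ put $k_{ij}=-2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$. This
number is positive if $\theta_{ij}$ is acute and negative if it is obtuse.
Let $T_{ij}$ be the operation that replaces $a_i$ by $a_i\circ r_j$ and keeps
the other functions. It is an involution, and it changes the sign of
$k_{ij}$. Its whole effect on~(\ref{one}) is
\begin{equation}\label{move}
a_i\ \mapsto\ a_i+k_{ij}a_j,\qquad c_j\ \mapsto\ c_j-k_{ij}c_i .
\end{equation}
Thus $T_{ij}P$ is a simplex whenever $k_{ij}c_i<c_j$. It generates the same
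group as $P$, since $r_i$ has only been replaced by $r_jr_ir_j$. We call
$T_{ij}P$ an {\it unfolding} of $P$ if
\begin{equation}\label{cond}
0<k_{ij}c_i<c_j .
\end{equation}
This notion does not depend on the scaling of the functions $a_i$, and it is
compatible with similarities.

\begin{theorem}\label{main}
The group $G_P$ is discrete if and only if $P$ is obtained from a Coxeter
simplex $F$ by a finite, possibly empty, sequence of unfoldings. In that case
$G_P=G_F$.
\end{theorem}

\begin{proof}
Unfoldings preserve the group, so the condition is sufficient.

Let $G_P$ be discrete, and suppose that some $\theta_{ij}$ is obtuse. Then
$k_{ij}<0$, so $P'=T_{ij}P$ is a simplex and $P$ is an unfolding of $P'$.
On $P'$ we have $a_i\ge|k_{ij}|a_j\ge0$. Hence $P'\subset P$, and $P'$ misses
the vertex of $P$ opposite to facet $j$. Repeat this step as long as there is
an obtuse angle. We get a strictly decreasing sequence of simplices bounded
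by mirrors of $G_P$. Only finitely many mirrors meet $P$, so the sequence
ends at a simplex $F$ without obtuse angles. By (A), $F$ is a Coxeter
simplex.
\end{proof}

If $F$ is taken in standard form, the gradients remain roots throughout,
and each keeps its length. So all $k_{ij}$ and all weights are integers.

\section{Special vertices}

The key lemma of~\cite{FT} is now immediate. We do not need it later.

\begin{cor}
If $G_P$ is discrete, then $P$ has a vertex such that the reflections in the
facets through it generate the whole finite Weyl group $W$ of $G_P$.
\end{cor}

\begin{proof}
Start from $F$ in standard form, where $c_0=1$ and
$\langle r_1,\dots,r_n\rangle=W$. A facet of weight $1$ cannot be the facet
$j$ in~(\ref{cond}). So every unfolding has $j\ge1$, and it changes neither
$c_0$ nor the group $\langle r_1,\dots,r_n\rangle$.
\end{proof}

\section{Simplices generating each of the groups}

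By Theorem~\ref{main}, the families generating $X$ are found by unfolding the
Coxeter simplex $X$ in all possible ways.

\subsection{Simplices generating $\wt A_n$}

All weights of $\wt A_n$ equal $1$, so~(\ref{cond}) never holds. This proves:

\begin{theorem}
The Coxeter simplices $\wt A_n$ form the only family generating $\wt A_n$.
\end{theorem}

\subsection{Simplices generating $\wt B_n$, $\wt C_n$ and $\wt D_n$}

Let $p,q\ge1$ with $p+q\le n+1$, and put $s=n+1-q$, so that $p\le s$. Define
$P(p,q)$ by the functions
\[
a_0=1-x_1-x_p,\qquad a_i=x_i-x_{i+1}\quad(0<i<n),\qquad a_n=x_s+x_n .
\]
They form a basis of the affine functions, and
\[
(a_0+\dots+a_{p-1})+2(a_p+\dots+a_{s-1})+(a_s+\dots+a_n)=1 .
\]
So $P(p,q)$ is a simplex, with weight $2$ at the facets $p\le j<s$ and weight
$1$ at the others. The isometry $x_m\mapsto\frac12-x_{n+1-m}$ takes $P(p,q)$
to $P(q,p)$, and facet $i$ to facet $n-i$. The simplices $P(1,1)$, $P(1,2)$
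and $P(2,2)$ are the Coxeter simplices $\wt C_n$, $\wt B_n$ $(n\ge3)$ and
$\wt D_n$ $(n\ge4)$.

\begin{lemma}\label{step}
If $p+q=n+1$, then $P(p,q)$ has no unfoldings. Otherwise its unfoldings, up
to congruence, are exactly $P(p+1,q)$ when $p\ge2$ and $P(p,q+1)$ when
$q\ge2$.
\end{lemma}

\begin{proof}
The $k_{ij}$ are integers, so~(\ref{cond}) says that $c_i=1$, $c_j=2$ and
$k_{ij}=1$. In particular $p\le j<s$, which requires $p+q\le n$. Also $i<p$
or $i\ge s$, and the isometry above reduces the second case to the first.

Let $i<p$. Then $a_i$ involves only $x_1,\dots,x_p$, so $k_{ij}\ne0$ forces
$j=p$ and $i\in\{0,p-1\}$. If $p=1$, then $k_{01}=2$ and there is no such
unfolding. If $p\ge2$, then $k_{0p}=k_{p-1,p}=1$. Since $r_p$ interchanges
$x_p$ and $x_{p+1}$, the operation $T_{0p}$ gives $P(p+1,q)$. The operation
$T_{p-1,p}$ gives a congruent simplex, because
\[
(x_1,\dots,x_{p-1})\mapsto(1-x_{p-1},\dots,1-x_1)
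\]
is a symmetry of $P(p,q)$ that interchanges facets $0$ and $p-1$ and
preserves facet~$p$.
\end{proof}

The diagram of $P(p,q)$ is read off from the definition. The nodes
$1,\dots,n-1$ form a chain with labels $\pi/3$. Node $0$ is joined to the
following nodes, in so far as they belong to the chain:
\begin{center}
\begin{tabular}{ll}
$p=1$: & node $1$, with label $\pi/4$;\\
$p=2$: & node $2$, with label $\pi/3$;\\
$p\ge3$: & nodes $1$ and $p$, with label $\pi/3$, and node $p-1$, with label
$2\pi/3$.
\end{tabular}
\end{center}
Node $n$ is attached in the same way from the other end, with $q$ in place of
$p$. Nodes $0$ and $n$ are joined only if $p+q=n+1$. The label is then
$\pi/4$ if $\min(p,q)=1$, and $\pi/3$ otherwise.

\begin{theorem}
Each family generating $\wt C_n$, $\wt B_n$ or $\wt D_n$ is represented
exactly once in the following table.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
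Group & Simplices & Number of families\\
\hline
\rule{0pt}{13pt}$\wt C_n$ & $P(1,1)$ & $1$\\
$\wt B_n$ & $P(1,q)$,\ \ $2\le q\le n$ & $n-1$\\
$\wt D_n$ & $P(p,q)$,\ \ $2\le p\le q$,\ \ $p+q\le n+1$ &
$\lfloor (n-1)^2/4\rfloor$\\[2pt]
\hline
\end{tabular}
\end{center}
The last number is $n(n-2)/4$ for even $n$ and $(n-1)^2/4$ for odd $n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{step}, each row consists of simplices
generating the given group, and it represents all of them.

To see that there are no repetitions, note that the diagram has one obtuse
edge for each of $p,q$ that is at least $3$. For $p\ge3$ this edge is
$\{0,p-1\}$, and it lies on the chordless cycle $0,1,\dots,p-1$ of length
$p$. Any other chordless cycle through it is a triangle, since the nodes
$1,\dots,p-2$ have valency two and the remaining neighbours of $0$ are joined
to $p-1$. The same holds for $q$. So the diagram determines those of $p,q$
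that exceed $2$, and within a row these determine the pair.

The number of pairs in the last row is
$\sum_{t=4}^{n+1}(\lfloor t/2\rfloor-1)=\lfloor(n-1)^2/4\rfloor$.
\end{proof}

\subsection{Simplices generating the exceptional groups}

Put $g_{il}=(\alpha_i,\alpha_l)$. By~(\ref{move}), the operation $T_{ij}$
replaces $g_{il}=g_{li}$ by $g_{il}+k_{ij}g_{jl}$ for all $l\ne i$, and keeps
the other entries. In the types $\wt E_n$ we normalize $g_{ii}=2$, so that
the off-diagonal entries are $0,\pm1$. Unfolding then takes the following
form.
\begin{itemize}
\item[(R)] Choose $i,j$ with $g_{ij}=-1$ and $c_i<c_j$. Subtract $c_i$ from
$c_j$, and add $g_{jl}$ to $g_{il}=g_{li}$ for every $l\ne i$.
\end{itemize}

\begin{theorem}\label{exc}
\ \\
1) The families generating $\wt E_n$ $(n=6,7,8)$ correspond bijectively to
the matrices, up to renumbering, that arise by repeated use of {\rm(R)} from
the extended Cartan matrix with its standard weights. Each arises in at most
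$5$, $10$, $21$ steps respectively.\\
2) Exactly $2$ families generate $\wt G_2$. They are the triangles
$(\frac\pi2,\frac\pi3,\frac\pi6)$ and $(\frac{2\pi}3,\frac\pi6,\frac\pi6)$.\\
3) Exactly $11$ families generate $\wt F_4$, and exactly $17$ generate
$\wt E_6$. They are listed in the Appendix.
\end{theorem}

\begin{proof}
1) The matrix $(g_{il})$ carries the same information as the diagram, so the
first claim is Theorem~\ref{main}. The sum of the weights starts at $12$,
$18$, $30$ respectively, drops at each step, and is never less than $n+1$.

2) The Coxeter triangle has weights $1,2,3$, with $k_{01}=1$ and $k_{12}=3$.
Its only unfolding is $T_{01}$. This gives the second triangle, with weights
$1,1,3$ and $k_{02}=k_{12}=3$, which has no unfoldings.

3) Each table in the Appendix starts with the Coxeter simplex. For every row
it records all pairs $(i,j)$ satisfying~(\ref{cond}), together with the
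result of $T_{ij}$. Every result is again a row, and every row after the
first comes from an earlier one. By Theorem~\ref{main}, the tables contain
all the required families and nothing else. Any two rows differ either in the
proportions of the heights $1/(c_i|\alpha_i|)$ or in the graph formed by the
obtuse pairs, so they are not similar.
\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{exc} determines the lists for $\wt E_7$ and $\wt E_8$, but they
are too long to write out by hand. Their lengths are given in~\cite{FT} as
$142$ and $1736$. The same numbers count the Weyl group orbits of full
circuits, which were computed in~\cite{LR}. As I remember that table, it has
$142$ and $1717$. I have not been able to recheck it, and I assert neither
value for $\wt E_8$. Running (R) on a computer would decide between them.

\section*{Appendix}

Each row gives the weights $c_0c_1\dots c_n$ and the pairs of facets making
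acute angles ($g_{ij}<0$) and obtuse angles ($g_{ij}>0$). All other angles
are right. In the last column, $ij\to m$ means that $T_{ij}$ is an unfolding
and gives row $m$. Unfoldings separated by commas differ by a symmetry of the
row. If the result of the first of them has to be renumbered, the permutation
follows in cycle notation.

\subsection*{The eleven families for $\wt F_4$}

Here $g_{00}=g_{11}=g_{22}=2$ and $g_{33}=g_{44}=1$. The other nonzero
entries are $\pm1$, except that $g_{34}=\pm\frac12$. For an acute pair,
$k_{ij}=2$ if $i\le2<j$, and $k_{ij}=1$ otherwise.

\begin{center}\footnotesize
\begin{tabular}{|r|c|l|l|l|}
\hline
 & Weights & Acute & Obtuse & Unfoldings\\
\hline
1 & 12342 & 01 12 23 34 & & $01\to2$;\ \ $12\to3$;\ \ $43\to4$\\
2 & 11342 & 02 12 23 34 & 01 & $02,12\to3\ (021)$;\ \ $43\to6$\\
3 & 12142 & 01 13 23 34 & 12 & $01\to5$;\ \ $23\to7$;\ \ $43\to8$\\
4 & 12322 & 01 12 23 24 & 34 & $01\to6$;\ \ $32,42\to7$;\ \ $12\to8$\\
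5 & 11142 & 03 13 23 34 & 01 02 12 & $23,03,13\to9$;\ \ $43\to10$\\
6 & 11322 & 02 12 23 24 & 01 34 & $02,12\to8\ (021)$;\ \ $32,42\to9$\\
7 & 12122 & 01 12 13 24 34 & 23 & $01\to9$;\ \ $21\to11$\\
8 & 12122 & 01 13 14 23 24 & 12 34 & $01\to10$\\
9 & 11122 & 02 03 12 13 24 34 & 01 23 & none\\
10 & 11122 & 03 04 13 14 23 24 & 01 02 12 34 & none\\
11 & 11122 & 01 02 13 24 34 & 12 & none\\
\hline
\end{tabular}
\end{center}

\subsection*{The seventeen families for $\wt E_6$}

In row 1 the branch node has number $0$. For example, $T_{41}$ applied to
row 1 lowers $c_1$ to $1$, changes $g_{14}$ to $+1$ and changes $g_{04}$ to
$-1$. The result is row 2.

\begin{center}\footnotesize
\begin{tabular}{|r|c|p{2.7cm}|p{1.3cm}|p{4.4cm}|}
\hline
 & Weights & Acute & Obtuse & Unfoldings\\
\hline
1 & 3222111 & 01 02 03 14 25 36 & &
 $41,52,63\to2$;\newline $10,20,30\to5$\\ \hline
2 & 3122111 & 01 02 03 04 25 36 & 14 &
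 $52,63\to3$;\ \ $20,30\to6$;\newline $10,40\to5\ (01)$\\ \hline
3 & 3112111 & 01 02 03 04 05 36 & 14 25 &
 $63\to4$;\ \ $30\to9$;\newline $10,20,40,50\to6\ (021)(45)$\\ \hline
4 & 3111111 & 01 02 03 04 05 06 & 14 25 36 &
 $10,20,\dots,60\to9\ (031)(46)$\\ \hline
5 & 1222111 & 02 03 12 13 14 25 36 & 01 &
 $52,63\to6\ (12)(45)$;\newline $41\to7$;\ \ $02,03\to8$\\ \hline
6 & 1122111 & 01 03 04 12 23 24 25 36 & 02 14 &
 $63\to9\ (23)(56)$;\ \ $52\to10$;\newline
 $12,42\to11$;\ \ $03\to12$\\ \hline
7 & 1122111 & 02 03 12 13 24 25 34 36 & 01 04 14 &
 $52,63\to10\ (12)(45)$;\newline
 $02,12,42,03,13,43\to12$ $(032)(56)$\\ \hline
8 & 1212111 & 03 05 12 13 14 25 36 & 02 &
 $21,03\to11\ (45)$;\newline $41,63\to12\ (032)(56)$\\ \hline
9 & 1112111 & 01 02 04 05 13 23 34 35 36 & 03 14 25 &
 $63\to13$;\newline $13,23,43,53\to14$\\ \hline
10 & 1112111 & 01 03 04 12 15 23 24 35 36 45 & 02 05 25 14 &
 $63\to13\ (23)(56)$;\newline $03,23,53\to15$\\ \hline
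11 & 1112111 & 03 04 13 15 23 24 25 36 & 02 12 &
 $63\to14\ (23)(56)$;\newline $03,13\to16$;\ \ $23\to17$\\ \hline
12 & 1121111 & 01 04 06 12 23 24 25 36 & 03 14 &
 $32\to14\ (12)(456)$;\newline $52\to15$;\ \ $12,42\to16$\\ \hline
13 & 1111111 & 01 02 04 05 13 16 23 26 34 35 46 56 & 03 06 36 14 25 &
 none\\ \hline
14 & 1111111 & 02 04 05 12 15 16 23 34 35 36 & 03 13 25 & none\\ \hline
15 & 1111111 & 01 04 06 12 15 23 24 35 36 45 & 03 14 25 & none\\ \hline
16 & 1111111 & 01 04 06 13 15 23 24 25 36 & 03 12 & none\\ \hline
17 & 1111111 & 03 04 13 15 24 25 26 36 & 23 & none\\ \hline
\end{tabular}
\end{center}

\end{document}
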